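\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{limcon}{Limit Conditions}
\newtheorem*{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}\newcommand{\x}{\mathbf x}\newcommand{\y}{\mathbf y}
\renewcommand{\i}{\mathbf i}\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\sL}{\mathscr L}
\newcommand{\fH}{\mathfrak H}\newcommand{\fg}{\mathfrak g}
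\newcommand{\sH}{\mathsf H}\newcommand{\sB}{\mathsf B}\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}\newcommand{\sG}{\mathsf G}
\newcommand{\pp}{\mathsf p}\newcommand{\rr}{\mathsf r}\newcommand{\sw}{\mathsf s}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}

\title{Macdonald Plane Partitions Converge to the Free Field\\ in Every Negative H\"older Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Macdonald plane partitions as $q,t\to1$ with $\log q/\log t$ fixed. Ahn proved that exponential moments of the height function have Gaussian free field fluctuations, for back walls with finitely many singular points and on sections separated from those points. We remove both restrictions. We also prove that the height function itself converges, in every H\"older space of negative exponent on the liquid region. For the Macdonald deformation of the $r^{\mathrm{volume}}$ measure, convergence as a random distribution holds for arbitrary back walls. The main tool is a loop equation for Macdonald measures with two arbitrary sets of variables.
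\end{abstract}
\maketitle

\section{Introduction}

A skew plane partition is a stack of unit cubes on a skew Young diagram. Its diagonal sections form an interlacing sequence of partitions, and its surface projects to a lozenge tiling. \emph{Macdonald plane partitions} are the measures on such stacks given by Macdonald processes \cite{BC}. For $q=t$ they are dimer models, which include the $r^{\mathrm{volume}}$ measure of \cite{OR}. For $q\ne t$ the lozenges interact and determinantal methods are unavailable.

Kenyon and Okounkov \cite{KO} predicted that dimer height functions fluctuate as a Gaussian free field (GFF). Ahn \cite[Theorem 2.8]{A} proved a version of this for Macdonald plane partitions with periodic weights. His theorem has three limitations. First, the limiting back wall must have finitely many \emph{singular points}, that is, abscissas above which the liquid region is unbounded. This excludes the walls of non-lattice slope in \cite{BMRT,M}. Second, the sections must be microscopically separated from singular points, a condition he expected to be unnecessary. Third, the height function is tested only against a discrete family of exponentials, which does not give convergence of the field as a distribution. We remove all three limitations, and reach the regularity of the GFF itself.

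The exponential moment method has since been applied to cylindric partitions \cite{ARV}, rail-yard graphs \cite{LV} and free boundary Macdonald processes \cite{LS}. For uniform tilings the prediction of \cite{KO} is now known for large classes of polygons \cite{BoGG,H}. For the Airy$_\beta$ line ensemble, Gorin and Zhang \cite{GZ2} pass from exponentials to general test functions using positive association, which we do not have here. Convergence in negative H\"older spaces was recently proved for the six-vertex model \cite{DKLM}.

To control small scales one needs a local law. For discrete $\beta$-ensembles, Guionnet and Huang \cite{GH} derive it from Nekrasov's equation \cite{N,BGG}. That equation and its dynamical version \cite{GoH} use product formulas for the weights. Macdonald and Jack measures have such formulas for special choices of variables, see \cite{DGGN}, but not for the variables produced by a general wall.

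Our main step is a loop equation which needs no product formula (Theorem \ref{thm:loop}). We match the variables with the parts of the partition at random, using the decomposition of $P_\lambda$ into permuted basement polynomials \cite{Al,CMW}. Adding a box then acts on the matching by one row of the coloured stochastic six-vertex model \cite{BW}. The resulting identity has a spectral parameter $z$, and says that two random functions of $z$ nearly form a Wiener--Hopf factorization of an explicit function. These functions were suggested by the angular correlators of $\beta$-matrix integrals \cite{BE} and by the Lax operator of \cite{NS}. We turn the identity into a local law by recursive moment estimates, as in random matrix theory \cite{LSch}. To identify the limit we follow the cumulant computation of \cite{A}, and remove its separation condition by making the weights complex.

Section \ref{sec:model} states the results, and Section \ref{sec:obs} contains the exact identities. Sections \ref{sec:walls} and \ref{sec:cpx} treat back walls and the complex structure. Section \ref{sec:asymp} proves the local law and computes cumulants, and Section \ref{sec:gff} concludes.

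\begin{notation}
$\HH$ is the upper half plane and $\|\cdot\|_m$ is the $L^m(\P)$ norm. Constants $c,C>0$ do not depend on $\e$, which is always small. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(\e^n)$ for every $n$. Numbered references to \cite{A} follow the arXiv version.
\end{notation}

\section{Model and Results}\label{sec:model}

\subsection{Macdonald Plane Partitions}
Fix $\alpha,\kappa>0$ and a finite set $\mathcal S\subset\R_{>0}$, and put
\[ t=e^{-\e},\qquad q=t^\alpha,\qquad r=t^\kappa. \]
In \cite{A} the mesh is $\kappa\e$ and $1/\kappa$ is called $\mathfrak t$. A \emph{back wall} is a continuous function $B$ on an interval $I^\e$ with integer or infinite endpoints, with slope $0$ or $1$ on each unit edge. We index edges by their midpoints $e$, and call them \emph{rising} if $B'(e)=1$ and \emph{flat} otherwise. Choose $\sw_e\in\mathcal S$ and put $u_e=(\sw_er^e)^{-1}$. The random plane partition is a sequence of partitions $(\pi^x)$ of finite total size, empty at the endpoints of $I^\e$, with law
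\begin{equation}\label{eq:model}
\P(\pi)\propto\prod_{e\text{ rising}}P_{\pi^{e+1/2}/\pi^{e-1/2}}(u_e)\prod_{e\text{ flat}}Q_{\pi^{e-1/2}/\pi^{e+1/2}}(u_e^{-1}).
\end{equation}
Here $P,Q$ are the skew Macdonald functions \cite{Mac}. We assume that the weights are summable. This forces $u_e<u_{e'}$ whenever $e<e'$, $e$ is rising and $e'$ is flat. The deformed $r^{\mathrm{volume}}$ measure has $\sw_e\equiv1$, and the periodic weights of \cite{A} correspond to periodic $\sw_e$.

The $l$th horizontal lozenge on section $x$ occupies the interval $\alpha\pi^x_l-l+B(x)+[0,1]$. The \emph{height function} $h(x,y)$ is $1/\alpha$ times the length of the part of $(-\infty,y]$ not covered by these intervals. Put $\bar h=h-\E h$.

\begin{limcon}
As $\e\to0$, $\e I^\e$ tends to an open interval $I$ and $\e B(\cdot/\e)\to\cB$ locally uniformly. For each $\sw\in\mathcal S$, the measures $\e\sum\delta_{\e e}$ over the rising and over the flat edges with $\sw_e=\sw$ converge vaguely, to densities $\varrho^+_\sw$ and $\varrho^-_\sw$. The limiting diagram has positive area: $\iint_{\x<\x'}\cB'(\x)(1-\cB'(\x'))>0$.
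\end{limcon}

For $\x\in I$ and $z\notin[0,\infty)$, with $u=e^{\kappa\x'}/\sw$, define
\begin{equation}\label{eq:g}
g_\x(z)=-\sum_\sw\int_{\x'<\x}\frac{u\,\varrho_\sw^+(\x')}{z-u}\,d\x'-\sum_\sw\int_{\x'>\x}\frac{z\,\varrho_\sw^-(\x')}{u-z}\,d\x',\qquad \cG_\x=e^{g_\x}.
\end{equation}

\begin{definition}
The \emph{liquid region} $\sL$ is the set of $(\x,\y)\in I\times\R$ for which $g_\x(z)=\cB(\x)-\y$ has a root $z=\zeta(\x,\y)$ in $\HH$.
\end{definition}

This is the companion equation of \cite{A}. We show in Section \ref{sec:cpx} that the root is unique and that $\zeta:\sL\to\HH$ is a homeomorphism. Let $\fH$ be the GFF on $\HH$, with covariance $\sG(z,w)=-\frac1{2\pi}\log|\frac{z-w}{z-\bar w}|$. We extend $\fH\circ\zeta$ by zero outside $\sL$.

\subsection{Results}
Call the model \emph{piecewise periodic} if, for some $p$, the sequence $\sw_e$ is $p$-periodic and $I^\e$ splits into intervals of length at least $c/\e$ on each of which $B'$ is $p$-periodic. Every nontrivial model satisfying the Limit Conditions of \cite{A} is of this kind, whatever its set of singular points, and satisfies ours by \cite[Lemma 4.4]{A}.

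\begin{theorem}\label{thm:main}
Assume the Limit Conditions and let the model be piecewise periodic. Put $h^\e(\x,\y)=\sqrt{\alpha\pi}\,\bar h(\lfloor\x/\e\rfloor,\y/\e)$.
\begin{enumerate}
\item[(A)] Let $x_1,\dots,x_n$ be any sections with $\e x_j\to\x_j\in I$. Let each $f_j$ belong to $C_c^\infty(\R)$ or equal $e^{-k\y}$ with $k\in\Z_{>0}$. Then, in distribution and in moments,
\[ \Big(\sqrt{\alpha\pi}\int\bar h(x_j,\y/\e)f_j(\y)\,d\y\Big)_j\to\Big(\int\fH(\zeta(\x_j,\y))f_j(\y)\,d\y\Big)_j. \]
Also $\alpha\e h(x_j,\y/\e)$ converges in probability to a deterministic $\mathcal H(\x_j,\y)$, with $\partial_\y\mathcal H=1-\frac1\pi\arg\zeta$ on $\sL$.
\item[(B)] $h^\e\to\fH\circ\zeta$ in law in the Sobolev space $H^{-K}_{\rm loc}(I\times\R)$, for some $K$.
\item[(C)] For every $s>0$, $h^\e\to\fH\circ\zeta$ in law in the H\"older space $\cC^{-s}_{\rm loc}(\sL)$ of \cite{FM}. Moreover $\sup|h^\e|\le\e^{-s}$ w.o.p.\ on each compact subset of $\sL$.
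\end{enumerate}
\end{theorem}

Since $\fH$ is not a function, the threshold $0$ for the exponent in (C) is sharp.

\begin{theorem}\label{thm:all}
Assume the Limit Conditions and $\sw_e\equiv1$. Then \textup{(B)} holds with no further hypothesis on the walls. Suppose in addition that, for some $K_1$, every point of $I$ has a neighbourhood in which all runs of rising edges, or all runs of flat edges, have length at most $K_1$. Then \textup{(A)} and \textup{(C)} hold too.
\end{theorem}

The additional hypothesis holds for $B(x)=\lfloor\cB(\e x)/\e\rfloor$, $x\in\Z$, whenever $\cB$ is $C^1$.

Both theorems follow from one criterion. Let $K_0=2\max_\sw\max(\sw,1/\sw)$. For a section $x$, let $\rho_<(x)$ be the maximum of $r^{-x}/K_0$ and the $u_e$ with $e<x$ rising. Let $\rho_>(x)$ be the minimum of $K_0r^{-x}$ and the $u_e$ with $e>x$ flat. Both are nondecreasing in $x$, and $\rho_<<\rho_>$. Put
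\[ \rho=\sqrt{\rho_<\rho_>},\quad \fg=1-\sqrt{\rho_</\rho_>},\quad a=(u_e/\rho)_{e<x\text{ rising}},\quad b=(\rho/u_e)_{e>x\text{ flat}}. \]
Then $\pi^x$ has the Macdonald measure $\P(\lambda)\propto P_\lambda(a)Q_\lambda(b)$, see \cite{BC}. Since $\mathcal S$ is finite,
\begin{equation}\label{eq:dens}
a_i\le1-\fg,\qquad \sum_i\1_{[ta_i,a_i]}\le C,\qquad\text{and likewise for }b.
\end{equation}

\begin{definition}
Fix $c_0\in(0,1]$. With $G_a(z)=\prod_i\frac{z-a_i}{z-ta_i}$, put
\[ \Theta_x=1\vee\sup_{\fg\vee\e\le d\le1}d^{-c_0}G_a(1+d)G_b(1+d)\ \le\ \e^{-1}. \]
\end{definition}

At a singular point the gap $\fg$ tends to $0$. Then $\Theta_x$ stays bounded if enough variables accumulate at $1$.

\begin{theorem}\label{thm:crit}
Assume the Limit Conditions. Statement \textup{(A)} holds whenever the $\Theta_{x_j}$ are bounded. Statement \textup{(B)} holds if, for some $\beta>0$, $\e\sum_{\e x\in J}\Theta_x^\beta$ is bounded for each compact $J\subset I$. Statement \textup{(C)} holds if $\Theta_x$ is bounded for $\e x$ in each compact $J\subset I$.
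\end{theorem}

\begin{remark}
We do not prove (C) for the completely arbitrary walls of Theorem \ref{thm:all}, nor across the frozen boundary. There we obtain (B).
\end{remark}

\begin{remark}
The arXiv version of \cite[Theorem 2.8]{A} has $\alpha\mathfrak t\sqrt\pi$ in place of $\sqrt{\alpha\pi}$. Our constant comes from the factor $(1-q)(t^{-1}-1)\sim\alpha\e^2$ in \eqref{eq:K}.
\end{remark}

From now on $I^\e$ is finite, with no bound on its length. This loses nothing. For fixed $\e$, the truncations of an infinite wall converge to it in total variation, and hence in all moments by Lemma \ref{lem:length}. Each $\Theta_x$ converges too. So we may replace the wall by a long enough truncation.

\section{Exact Identities for Observables}\label{sec:obs}

\subsection{Holes and Their Moments}
For a partition $\lambda$ put
\[ \chi_l=q^{\lambda_l}t^{1-l},\qquad \sH=(0,\infty)\setminus\bigcup_l[\chi_l,\chi_l/t]\ \subset\ (0,t^{-\ell(\lambda)}). \]
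Our observables are $\wp_k=\int_\sH ku^{k-1}du$ and $S(v)=\int_\sH\frac{du}{u-v}$. For $\lambda=\pi^x$,
\begin{equation}\label{eq:h}
h(x,y)=\frac1{\alpha\e}\int_{\sH\cap[t^{y-B(x)},\infty)}\frac{du}u.
\end{equation}
Recall that $Q_\lambda=\mathsf b_\lambda P_\lambda$, where $\mathsf b_\lambda$ is the product over boxes of $\frac{1-q^{\rm arm}t^{{\rm leg}+1}}{1-q^{{\rm arm}+1}t^{\rm leg}}$.

\begin{lemma}\label{lem:length}
Under \eqref{eq:dens}, $\P(\ell(\lambda)=n)\le(C/\e n)^{2n}$. In particular there is a constant $L$ such that $\ell(\lambda)\le L/\e$ w.o.p., and $\|t^{-\ell(\lambda)}\|_m\le C_m$ for all $m$.
\end{lemma}
\begin{proof}
If $\ell(\lambda)=n$, let $\mu$ be $\lambda$ without its first column. Pieri coefficients are nonnegative, so $P_\lambda(a)\le e_n(a)P_\mu(a)$. Also $\mathsf b_\lambda\le(1\vee\alpha^{-1})^n\mathsf b_\mu$. Summing over $\mu$ bounds the probability by $C^ne_n(a)e_n(b)$. Finally $e_n(a)\le(C/\e)^n/n!$ by \eqref{eq:dens}.
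\end{proof}

We quote two formulas. Put
\begin{gather}
G_{<x}(z)=\prod_{e<x\text{ rising}}\frac{z-u_e}{z-tu_e},\qquad G_{>x}(z)=\prod_{e>x\text{ flat}}\frac{u_e-z}{u_e-tz},\notag\\
\mathsf K(\xi)=1+\frac{(1-q)(t^{-1}-1)\xi}{(1-q\xi)(1-\xi/t)},\qquad \Omega(z_1,\dots,z_k)=\frac{\sum_i(q/t)^{i-1}z_i^{-1}}{\prod_{i<k}(z_{i+1}-qz_i/t)}.\label{eq:K}
\end{gather}
Let $x_1\le\dots\le x_n$, and split variables $z_1,z_2,\dots$ into consecutive groups $Z_1,\dots,Z_n$ of sizes $k_1,\dots,k_n$. By \cite[Section 3.2]{A}, after a dilation of the variables,
\begin{equation}\label{eq:mom}
\E\prod_{m=1}^n\wp_{k_m}(\pi^{x_m})=\oint\prod_{j<j'}\mathsf K(z_j/z_{j'})\prod_{m=1}^n\Big[\Omega(Z_m)\prod_{z\in Z_m}G_{<x_m}(z)G_{>x_m}(z/t)\frac{dz}{2\pi\i}\Big].
\end{equation}
Here the contours of $Z_m$ enclose $0$ and the poles of $G_{<x_m}(z)$, but no pole of $G_{>x_m}(z/t)$. For $j<j'$ the $j$th contour lies inside $t$ times the $j'$th. The formula requires that such contours exist. Next, by \cite[Corollary A.2]{GZ}, if $f$ and $\phi_1,\dots,\phi_m$ are holomorphic on and between nested contours, then
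\begin{equation}\label{eq:red}
\oint\frac{\prod_{j=1}^m\sum_{i=1}^k\phi_j(z_i)}{\prod_{i<k}(z_{i+1}-z_i)}\prod_{i=1}^kf(z_i)\frac{dz_i}{2\pi\i}=k^{m-1}\oint f^k\phi_1\cdots\phi_m\frac{dz}{2\pi\i}.
\end{equation}

\begin{lemma}\label{lem:rat}
The left side of \eqref{eq:mom} is a rational function of $(u_e)$. For nonzero $u_e$, its poles lie on the divisors $tq^ju_e=u_{e'}$, where $j\ge0$, $e<e'$, $e$ is rising and $e'$ is flat.
\end{lemma}
\begin{proof}
This is the operator method of \cite{BC}. The partition function is $\prod\Pi(u_e/u_{e'})$ over such pairs, where $\Pi(\xi)=(t\xi;q)_\infty/(\xi;q)_\infty$. Given $\pi^x=\lambda$, the sum of the weights to the left of $x$ is $P_\lambda(u_e:e<x\text{ rising})$ times the factors $\Pi$ with $e'<x$. A polynomial in Macdonald's difference operators multiplies this $P_\lambda$ by $\wp_k(\lambda)$. Apply these operators for $x_n,\dots,x_1$ in turn, inserting the factors with $e'<x_m$ after the $m$th operator. The moment becomes a finite sum of products of
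\[ \Pi(q^j\xi)/\Pi(\xi)=(\xi;q)_j/(t\xi;q)_j,\qquad \xi=u_e/u_{e'}. \]
The coefficients are rational, with poles only on divisors $u_e=q^ju_{e''}$ with $e,e''$ rising. Those poles cancel, because the moment is holomorphic when all rising variables are small.
\end{proof}

\subsection{Labelled Partitions}
Arrange $a$ and $b$ in decreasing order, and pad them with at least two zeros to a common length $N$. The operators $T_if=tf+\frac{tX_i-X_{i+1}}{X_i-X_{i+1}}(s_if-f)$ generate the Hecke algebra, with $(T_i-t)(T_i+1)=0$ and $T_iX_iT_i=tX_{i+1}$. For a composition $\mu$ put $\bar\mu_i=q^{\mu_i}t^{-\#\{j<i:\mu_j>\mu_i\}-\#\{j>i:\mu_j\ge\mu_i\}}$. The nonsymmetric Macdonald polynomials satisfy $E_0=1$, $T_iE_\mu=tE_\mu$ if $\mu_i=\mu_{i+1}$, and (see \cite{HHL,CMW})
\begin{align}
E_{s_i\mu}&=\Big(T_i+\frac{1-t}{1-\bar\mu_i/\bar\mu_{i+1}}\Big)E_\mu\qquad\text{if }\mu_i>\mu_{i+1},\label{eq:E1}\\
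E_{(\mu_N+1,\mu_1,\dots,\mu_{N-1})}&=t^{-\#\{j<N:\mu_j\le\mu_N\}}X_1T_1\cdots T_{N-1}E_\mu,\label{eq:E2}\\
\textstyle\sum_wT_wE_\lambda&=\mathsf w_\lambda P_\lambda\qquad\text{for partitions }\lambda.\label{eq:E3}
\end{align}
Here $\mathsf w_\lambda$ is the Poincar\'e polynomial of the stabilizer of $\lambda$. Formula \eqref{eq:E2} is the Knop--Sahi recursion combined with the eigenvalue equation for the last Cherednik operator.

A \emph{labelling} is a permutation $\sigma$, read as putting the label $\sigma_l$ at site $l$. For a polynomial $f$ set
\[ [f](\sigma)=(T_wf)(a_N,\dots,a_1),\qquad w_l=N+1-\sigma_l. \]
We need two rules. First, let $0<\xi<1$ and $c=\frac{1-t}{1-\xi}$. The formula for $T_wT_i$ shows that $[(T_i+c)f]$ is $t+c$ times the image of the measure $[f]$ under a Markov kernel. The kernel keeps $\sigma$ with probability
\begin{equation}\label{eq:R}
\frac{1-t}{1-t\xi}\ \text{ if }\sigma_i>\sigma_{i+1},\qquad\frac{(1-t)\xi}{1-t\xi}\ \text{ if }\sigma_i<\sigma_{i+1},
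\end{equation}
and otherwise transposes these two entries. Second,
\begin{equation}\label{eq:rot}
[X_1T_1\cdots T_{N-1}f](\sigma)=t^{N-\sigma_1}a_{\sigma_1}[f](\sigma_2,\dots,\sigma_N,\sigma_1).
\end{equation}
To see this write $T_w=T_{j-1}\cdots T_1T_{w'}$, where $j=w_1$ and $w'$ fixes $1$. Move $T_{w'}$ to the right past $X_1T_1\cdots T_{N-1}$, which lowers its indices by one. Then use $T_{j-1}\cdots T_1X_1T_1\cdots T_{j-1}=t^{j-1}X_j$.

The steps \eqref{eq:E1} and \eqref{eq:E2} generate every $E_\mu$, so the two rules give $[E_\mu]\ge0$. Given $\lambda$, we draw a labelling from the law $[E_\lambda]/\mathsf w_\lambda P_\lambda(a)$, and independently a second one with $b$ in place of $a$. The triple is a \emph{configuration} $\omega$.

A \emph{block} of $\lambda$ is a maximal set of indices with equal parts. Suppose that adding a box in row $k$ gives a partition $\lambda'$. With $\chi_l=\chi_l(\lambda)$, write
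\[ \chi=\chi_k,\qquad\chi'=q\chi/t,\qquad\beta_l(v)=\frac{\chi_l-tv}{\chi_l-v},\qquad\sB_l=\beta_1\cdots\beta_l. \]
The \emph{forward sweep} of a labelling of $\lambda$ picks up the label at $k$ and carries it through $l=k+1,\dots,N$. At site $l$ the carried label is exchanged with the resident one, with a probability given by \eqref{eq:R} for $\xi=\chi/\chi_l$. The first case of \eqref{eq:R} applies when the carried label is the larger. The \emph{backward sweep} of a labelling of $\lambda'$ runs through $l=k-1,\dots,1$, with $\xi=\chi_l/q\chi$, and the first case applies when the carried label is the smaller. The \emph{outcome} of a sweep consists of the label $i_*$ carried at the end, and the set of labels in each block of $\lambda\setminus k$, the partition with row $k$ deleted. Let $p^\to$ and $p^\leftarrow$ be the laws of the two outcomes.

\begin{lemma}\label{lem:bal}
$P_{\lambda'}(a)\,p^\leftarrow=a_{i_*}t^{1-i_*}\prod_{l<k}\beta_l(\chi')\prod_{l>k}\beta_l(\chi)\cdot P_\lambda(a)\,p^\to$.
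\end{lemma}
\begin{proof}
By the first rule, the forward sweep is the kernel of $(T_{N-1}+c_N)\cdots(T_k+c_{k+1})$, where $t+c_l=\beta_l(\chi)$. The factors from the block of $k$ multiply $E_\lambda$ by $\mathsf w_\lambda/\mathsf w_{\lambda\setminus k}$. By \eqref{eq:E1} the other factors produce $E_\mu$ with $\mu=(\lambda\setminus k,\lambda_k)$, provided the constants $c_l$ within each block are taken in reverse order.

That order does not affect the outcome. Indeed, the measure induced by $[f]$ on outcomes depends only on the Hecke symmetrization of $f$ within blocks. So the product belonging to one block stands between the two symmetrizers of that block. On expanding it, every proper subword of the $T_i$ is absorbed by the symmetrizers. The result depends on the $c_l$ only through $\prod(t+c_l)$.

Hence $[E_\mu]$ induces the measure $\mathsf w_{\lambda\setminus k}\prod_{l>k}\beta_l(\chi)P_\lambda(a)p^\to$ on outcomes. In the same way, for $\mu'=(\lambda_k+1,\lambda\setminus k)$, $[E_{\mu'}]$ induces $\mathsf w_{\lambda\setminus k}\prod_{l<k}(t/\beta_l(\chi'))P_{\lambda'}(a)p^\leftarrow$. By \eqref{eq:E2} and \eqref{eq:rot}, the second measure is $t^{k-i_*}a_{i_*}$ times the first.
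\end{proof}

\subsection{The Loop Equation}
For a labelling $\sigma$ let $n(i,l)=\#\{m\le l:\sigma_m\le i\}$ and $R(i,l)=t^{i+l-n(i,l)}$, and put
\begin{equation}\label{eq:p}
\pp(i,l)=\frac{R(i,l)-R(i-1,l)-R(i,l-1)+R(i-1,l-1)}{(1-t)t^{i-1}}.
\end{equation}
This equals $t^{l-n(i,l)}$ if $\sigma_l=i$. It equals $(1-t)t^{l-1-n(i,l)}$ if $\sigma_l>i$ and $i$ sits to the right of $l$, and it is zero otherwise. Also $\sum_l\pp(i,l)=1$. Define
\begin{gather*}
C_i(z)=\prod_{j>i}\frac{z-a_j}{z-ta_j},\qquad c_i(z)=\frac{C_i-C_{i-1}}{1-t}=\frac{a_iC_i(z)}{z-ta_i},\\
D_l(v)=t^{1-l}(\sB_{l-1}-\sB_l)=(1-t)\exp\Big(-\int_{\sH\cap[0,\chi_l]}\frac{du}{u-v}\Big),\\
Y(v)=\frac{1-t^Nv}{\sB_N(v)}=-ve^{S(v)},\qquad W_a(z,v)=G_a(z)+\sum_{i,l}c_i(z)\pp(i,l)D_l(v).
\end{gather*}
Then $W_a(z,0)=G_a(z)$ and $W_a(z,\infty)=W_a(\infty,v)=1$. The function $W_b$ is built from $b$ and the second labelling.

\begin{lemma}\label{lem:res}
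For a labelling of $\lambda$, $W_a(z,v)/\sB_N(v)\to-\E^\to[t^{1-i_*}c_{i_*}(z)]$ as $v\to\chi$. For a labelling of $\lambda'$, $W_a(z,\chi')=z\,\E^\leftarrow[c_{i_*}(z)/a_{i_*}]$. The expectations are over the sweeps.
\end{lemma}
\begin{proof}
The forward step at $l$ can be done as follows. With probability $1-1/\beta_l(\chi)$ the exchange is forced. Otherwise it happens with probability $1-t$, and only if the carried label is the larger. Count picking up the label at $k$ as a forced exchange. The last forced exchange is at $l$ with probability $\pi_l=\lim_{v\to\chi}(\sB_l-\sB_{l-1})/\sB_N$. Given this, $i_*>i$ with probability
\[ \1[\sigma_l>i]\,t^{i-n(i,l)}=\frac{R(i,l-1)-R(i,l)}{(1-t)t^{l-1}}. \]
Therefore
\begin{equation}\label{eq:exit}
t^{1-i}\P^\to(i_*=i)=\sum_{l\ge k}\pi_lt^{1-l}\pp(i,l),
\end{equation}
which gives the first claim.

For the second, evaluate the functions attached to $\lambda'$ at $v=\chi'$, where $\beta_k=0$. The backward step at $l$ makes no exchange with probability $\beta_l$ if the resident label is the larger, and $\beta_l/t$ otherwise. Let $f_l(i)$ be the probability that the label carried after site $l$ exceeds $i$. Then $f_l=\beta_lf_{l+1}/t$ if $\sigma_l\le i$, and $1-f_l=\beta_l(1-f_{l+1})$ if $\sigma_l>i$. So $f_1(i)=\sum_l\1[\sigma_l>i]t^{-n(i,l)}(\sB_{l-1}-\sB_l)$, and $\sum_l\pp(i,l)D_l=f_1(i-1)-tf_1(i)$. Thus $W_a$ is the expectation, for $j=i_*$, of
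\[ G_a+(1-t)\sum_{i<j}c_i+c_j=C_{j-1}+c_j=\frac{zC_j}{z-ta_j}.\qedhere \]
\end{proof}

Introduce the positive numbers
\[ \rr_k=(1-t)(1-t^N\chi)\prod_{l\ne k}\beta_l(\chi),\qquad \rr_k'=\frac{(1-t)(1-t^N\chi')}{t\prod_{l\ne k}\beta_l(\chi')}. \]
We define a measure $\sQ$ on \emph{transitions} $\omega\to\omega'$. Give $(\omega,k)$ the weight $\P(\omega)\rr_k$. Sweep both labellings forward independently, with exit labels $i_*,j_*$, and discard the result if $a_{i_*}b_{j_*}=0$. Then draw the labellings of $\lambda'$ from their conditional law, given that their backward sweeps have these same outcomes. Cancelling factors in $\mathsf b_\lambda$ gives
\[ \frac{\mathsf b_{\lambda'}}{\mathsf b_\lambda}=\prod_{l<k}\frac{\beta_l(\chi)}{\beta_l(\chi')}\prod_{l>k}\frac{\beta_l(\chi')}{\beta_l(\chi)}\cdot\frac{1-t^N\chi}{1-t^N\chi'}. \]
Together with Lemma \ref{lem:bal} for $a$ and for $b$, this gives the following \emph{reversal property}. The measure $a_{i_*}b_{j_*}t^{1-i_*-j_*}\sQ$ gives $(\omega',k)$ the weight $\P(\omega')\rr'_k$. Given $(\omega',k)$, its outcomes are those of independent backward sweeps.

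\begin{theorem}[Loop equation]\label{thm:loop}
Put
\[ \cE=W_a(z_1,v)W_b(z_2,v)Y(v)-\big(G_a(z_1)G_b(z_2)-v\big),\qquad \sQ^*=t^{2-i_*-j_*}c^a_{i_*}(z_1)c^b_{j_*}(z_2)\frac v{\chi-v}\,\sQ. \]
For every bounded function $\Phi$ of the configuration and every $v\in\HH$,
\[ \E[\cE\Phi]=\int\Big[\Phi(\omega)-\frac{z_1z_2}t\,\frac{\chi-v}{\chi'-v}\,\Phi(\omega')\Big]d\sQ^*. \]
\end{theorem}
\begin{proof}
As a function of $v$, $\cE$ is rational, vanishes at $0$ and is bounded at $\infty$. It has a simple pole at $\chi$ for each box that can be added, and at $\chi'$ for each box that can be removed. By Lemma \ref{lem:res}, the coefficients of $\frac v{\chi-v}$ and $\frac v{\chi'-v}$ in its partial fraction expansion are
\[ \rr_k\,\E^\to[t^{2-i_*-j_*}c^a_{i_*}c^b_{j_*}]\qquad\text{and}\qquad-\rr_k'z_1z_2\,\E^\leftarrow[c^a_{i_*}c^b_{j_*}/a_{i_*}b_{j_*}]. \]
Multiply by $\Phi$, take expectations, and apply the reversal property to the second sum.
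\end{proof}

The same expansion, with $\lambda$ playing the role of $\lambda'$ in the second sum, gives
\begin{equation}\label{eq:pf}
G_a-W_a=\sum_k\frac{\rr_k\E^\to[t^{1-i_*}c_{i_*}]}{1-t^N\chi}\frac v{\chi-v},\qquad G_a-v-W_aY=\sum_k\rr_k'z\,\E^\leftarrow\Big[\frac{c_{i_*}}{a_{i_*}}\Big]\frac v{\chi'-v}.
\end{equation}

\section{Limit Conditions and Back Walls}\label{sec:walls}

Let $\Lambda\ge2$ and $\fg\vee\e\le d\le1$. We say that $z$ is \emph{at scale $d$} if
\[ \Lambda^{-1}\le\frac{|z-u|}{1+d-u}\le\Lambda\qquad\text{for all }u\in[0,1-\fg]. \]
Put $\sT_a(d)=(G_a(1+\sqrt d)+\sqrt d)/d$. The definition of $\Theta=\Theta_x$ gives
\begin{equation}\label{eq:T}
1\le\sT_a(d)\le2/d,\qquad \sT_a(d)\sT_b(d)\le C\Theta d^{c_0/2-2}.
\end{equation}

\begin{lemma}\label{lem:c}
We have $(1-t)\sum_ic_i(1+d)\le1$. If $z$ is at scale $d$, then
\[ |G_a(z)|\le\Lambda^CG_a(1+d),\qquad|c_i(z)|\le\Lambda^Cc_i(1+d),\qquad\max_i|c_i(z)|+\sum_i|c_i(z)-c_{i+1}(z)|\le\Lambda^C\sT_a(d). \]
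\end{lemma}
\begin{proof}
The first sum telescopes. By \eqref{eq:dens},
\[ |\log C_i(z)-\log C_i(1+d)|\le C\int_0^{1-\fg}\Big|\frac1{z-u}-\frac1{1+d-u}\Big|\,du. \]
We have $|z-1|\le C\Lambda d$ and $|z-u|\ge d/\Lambda$. Splitting the integral at $1-u=\Lambda^2d$ bounds it by $C\log\Lambda$. This gives the next two claims. Finally,
\[ |c_i-c_{i+1}|=|C_{i+1}|\frac{|z(a_i-a_{i+1})-(1-t)a_ia_{i+1}|}{|z-ta_i||z-ta_{i+1}|}\le\Lambda^CC_i(1+d)\frac{a_i-a_{i+1}+\e a_i}{(1+d-a_i)(1+d-a_{i+1})}. \]
By telescoping and \eqref{eq:dens}, the fractions sum to $O(1/d)$, and those with $1-a_i>\sqrt d$ sum to $O(1/\sqrt d)$. For the other $i$ we have $C_i(1+d)\le C_i(1+\sqrt d)\le CG_a(1+\sqrt d)$. Since $c_N=0$, the variation also bounds the maximum.
\end{proof}

\begin{proposition}
Theorem \ref{thm:crit} implies Theorems \ref{thm:main} and \ref{thm:all}.
\end{proposition}
\begin{proof}
For $d\ge\e$ we have $G_a(1+d)G_b(1+d)\le Ce^{-\Sigma(d)}$, where $\Sigma(d)=\e\sum_{u\in a\cup b}\frac u{1+d-u}$. Below $d\ge\fg\vee\e$.

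Suppose the model is piecewise periodic. If $\rho_>\ge2\rho_<$, then $\Theta_x\le C$. Otherwise $\rho_<=u_e$ and $\rho_>=u_{e'}$ for edges $e<x<e'$. If $e$ is farther than $c/3\e$ from the left end of its piece, then $a$ contains $(1-\fg)r^{pj}$ for $0\le j\le c/3p\e$. Hence $\Sigma(d)\ge(\kappa p)^{-1}\log(1/d)-C$. The same holds if $e'$ is farther than $c/3\e$ from the right end of its piece. One of these cases occurs. If not, then $e+p$ is rising and $e'-p$ is flat, so $e'-p<x<e+p$ by extremality. Then $e'$ lies in the piece of $e$, near its left end, a contradiction. So $\Theta_x$ is bounded for $c_0\le1/\kappa p$.

Now let $\sw_e\equiv1$ and $\e x\in J$, a compact subset of $I$. Then $\rho=r^{-x}(1+O(\fg))$. Take $c<\operatorname{dist}(J,\partial I)$ and sum over $d\le\e|e-x|\le c$. This gives
\[ \kappa\Sigma(d)=\sum_{e<x}\frac{B'(e)}{x-e}+\sum_{e>x}\frac{1-B'(e)}{e-x}+O(1)=\log\frac1d+H_d(x)+O(1),\qquad H_d(x)=\sum_e\frac{B'(e)}{x-e}. \]
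If the runs of one type have length at most $K_1$ near $x$, the middle expression is at least $(K_1+1)^{-1}\log(1/d)-C$. So $\Theta_x$ is bounded for small $c_0$.

In general, truncated discrete Hilbert transforms have norm at most $Cm$ on $\ell^m$ for $m\ge2$, uniformly in the truncation \cite{Z}. Summing the exponential series gives $\e\sum_{\e x\in J}e^{\beta|H_d(x)|}\le C$ for some $\beta>0$. Take $c_0\le1/2\kappa$. Then $\Theta_x^{\kappa\beta}\le C\sum_dd^{\beta/2}e^{\beta|H_d(x)|}$, where $d$ runs over dyadic numbers in $(0,1]$. This is the hypothesis for (B).
\end{proof}

\section{Complex Structure of the Liquid Region}\label{sec:cpx}

Put $G(z)=G_a(z)G_b(1/z)=(G_{<x}G_{>x})(\rho z)$. If $\e x\to\x$, then $\log G_{<x}G_{>x}\to g_\x$ locally uniformly off $[0,\infty)$. We pass freely to subsequences along which $\rho_<$ and $\rho_>$ converge, and keep the same symbols for the limits. Both $\log G$ and $g_\x(\rho\,\cdot)$ have the form
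\begin{equation}\label{eq:class}
g(z)=-\int_0^1\frac{\varrho(u)\,du}{z-u}-\int_1^\infty\frac{z\varrho(u)\,du}{u(u-z)},\qquad0\le\varrho\le C,\quad\varrho\not\equiv0.
\end{equation}
In the coordinate $w=\frac{z-1}{z+1}=|w|e^{\i\theta}$, conformal invariance of Poisson integrals gives
\begin{equation}\label{eq:Im}
\Im g=\Psi\Im w,\qquad\Psi=\int_{-1}^0\frac{\varrho\,dw'}{|w-w'|^2}-\int_0^1\frac{\varrho\,dw'}{|w-w'|^2}.
\end{equation}
In particular $\Im g$ is bounded, so $g$ is Lipschitz for the hyperbolic metric of $\HH$. It follows that
\begin{equation}\label{eq:bloch}
\sG(z,z')\le C+C\log^+\frac1{|g(z)-g(z')|}.
\end{equation}

\subsection{The Map $\zeta$ and Contours}

\begin{lemma}\label{lem:curve}
For $0<\theta_0<1$ there is a curve $\theta=\theta(|w|)\in[\theta_0,\pi-\theta_0]$ on which $|\Im g|\le C\theta_0$ and $\Re g$ increases strictly with $|w|$. It contains every point of this sector where $g$ is real, and $g'\ne0$ at those points.
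\end{lemma}
\begin{proof}
We have $\partial_\theta\Psi>0$. Let $\theta(|w|)$ be the zero of $\Psi$ in $[\theta_0,\pi-\theta_0]$. If there is none, take $\theta_0$ when $\Psi>0$ and $\pi-\theta_0$ when $\Psi<0$. This function is locally Lipschitz, and \eqref{eq:Im} gives the bound on $\Im g$. On the curve $\Psi\cos\theta\ge0$, so
\[ \Re(w\partial_wg)=\partial_\theta\Im g=|w|(\Psi\cos\theta+\partial_\theta\Psi\sin\theta)>0. \]
The derivative of $\Re g$ in $\log|w|$ equals this quantity where $\theta$ is constant. Where $g$ is real, it equals this quantity times $1+(d\theta/d\log|w|)^2$.
\end{proof}

So the root $\zeta(\x,\y)$ is unique and simple. Fix $z\in\HH$. By \eqref{eq:g}, $\Im g_\x(z)$ is continuous and strictly increasing in $\x$, and it changes sign on $I$. Hence there is exactly one $(\x,\y)$ with $\zeta(\x,\y)=z$, and it depends continuously on $z$. By invariance of domain, $\sL$ is open and $\zeta$ is a homeomorphism.

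\begin{definition}
A \emph{$\Lambda$-contour} for $v=v_0+\i\eta$, where $|v|\ge1/\Lambda$, is a Jordan curve $\gamma$ with the following properties. It consists of two paths from $z=1$ to $z=-1$, one in each sector $\pm\theta\in[1/\Lambda,\pi-1/\Lambda]$. For all $d>0$, its length within distance $d$ of $1$ is at most $\Lambda d$. Finally, $|G-v'|\ge1/\Lambda$ on $\gamma$ for all $v'\in v+\i[0,\infty)$.
\end{definition}

\begin{lemma}\label{lem:contour}
\textup{(a)} If $v_0$ is bounded and $0<\eta\le1$, there is a $\Lambda$-contour with $\Lambda=(2/\eta)^C$.

\textup{(b)} If $(\e x,\e B(x)-\log v_0)$ tends to a point of $\sL$, there is a $\Lambda$-contour for $v=v_0$ with $\Lambda$ bounded.
\end{lemma}
\begin{proof}
Start from the curve of Lemma \ref{lem:curve} for $g=\log G$, together with its mirror image. In (a) take $\theta_0=c\eta$. Then $G$ stays in a sector whose distance from the ray is at least $c'\eta^2$.

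In (b), by Hurwitz's theorem, $g$ maps a region near $\zeta/\rho$ conformally onto the disc of a fixed radius $c$ about $\log v_0$. For small fixed $\theta_0$ the curve crosses this region along the preimage of the real diameter. Elsewhere on the curve $|\Re g-\log v_0|\ge c$, by monotonicity. In both half planes, replace the diameter by the lower semicircle. If $\theta_0$ is small compared with $c$, then $G$ stays at a fixed distance from the ray.

In both cases replace each path by a simple path within distance $O(\theta_0^3)$ of it, on the square lattice of mesh $\theta_0^3$ in the variable $\log w$. This changes $g$ by $O(\theta_0^2)$ and gives the length bound.
\end{proof}

\subsection{The Limiting Integrals}
Fix an integer $k$. For $1\le j\le k$ and a given section, let $\cC_j$ be the curve
\begin{equation}\label{eq:Cj}
\log|z|=\big(1-\tfrac j{k+1}\big)\log\rho_<+\tfrac j{k+1}\log\rho_>+j|\arg z|,\qquad|\arg z|\le\pi.
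\end{equation}
Call $u>0$ \emph{liquid} for $\x$ if $\zeta_\x(u):=\zeta(\x,\cB(\x)-\log u)$ exists.

\begin{lemma}\label{lem:ident}
Let $\x_1\le\x_2$ be limits of sections $x_1\le x_2$ with bounded $\Theta$. There is a function $\xi_{\x_1}:\R_{>0}\to[0,1]$ of bounded support, equal to $1-\frac1\pi\arg\zeta_{\x_1}(u)$ at liquid $u$, such that
\[ \oint\cG_{\x_1}^{k_1}\frac{dz}{2\pi\i z}=\int k_1u^{k_1-1}\xi_{\x_1}(u)\,du\qquad(k_1\ge1). \]
Let $z$ run over $\cC_j$ for $\x_1$ and $z'$ over $\cC_{j'}$ for $\x_2$, with $j<j'$. Then, integrating over liquid $u,u'$,
\[ \oint\oint\frac{\cG_{\x_1}(z)^{k_1}\cG_{\x_2}(z')^{k_2}}{(z-z')^2}\frac{dz\,dz'}{(2\pi\i)^2}=\frac{k_1k_2}\pi\iint\sG(\zeta_{\x_1}(u),\zeta_{\x_2}(u'))\,u^{k_1-1}u'^{k_2-1}du\,du'. \]
\end{lemma}
\begin{proof}
Write \eqref{eq:g} as $g_<+g_>$, and regularize it by
\[ g^\delta(z)=g_<(e^\delta z)+g_>(e^{-\delta}z)+\delta\log(1-e^{-\delta}\rho_</z)+\delta\log(1-e^{-\delta}z/\rho_>). \]
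By Lemma \ref{lem:c},
\begin{equation}\label{eq:decay}
|e^{g^\delta(z)}|\le C(|\arg z|+\fg+\delta)^{c_0}
\end{equation}
on $e^{j\delta/(k+1)}\cC_j$, and also in nontangential sectors at $\rho$. So the double integrand on these contours is at most $C|\arg z\arg z'|^{c_0-1}$. Hence both left sides are the limits of their regularized versions as $\delta\to0$.

After scaling, $g^\delta$ has the form \eqref{eq:class}, with $\varrho\ge\delta$ on two disjoint slits and $\varrho=0$ between them. Thus $\Psi\to\pm\infty$ at the two slits. Between them $\Psi$ is strictly monotone in $w$, and for $z<0$ the function $w^2\Psi$ is strictly monotone in $1/w$. So $\{\Im g^\delta=0\}\cap\HH$ is a single analytic arc, from a point between the slits to the negative axis. We parametrize it as $\zeta^\delta(u)$ by $u=e^{g^\delta}$, which is increasing and bounded uniformly in $\delta$. The arcs for $\x_1$ and $\x_2$ are nested, because $\Im g^\delta_{\x_1}\le\Im g^\delta_{\x_2}$ on $\HH$.

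Deform the contours onto these arcs and their mirror images, and integrate by parts, using $(z-z')^{-2}=\partial_z\partial_{z'}\log(1-z/z')$. This gives both formulas for $g^\delta$. Here $\xi^\delta=1-\frac1\pi\arg\zeta^\delta$ on the range of $u$, extended by $1$ below and $0$ above. At liquid $u$, Hurwitz's theorem gives $\zeta^\delta(u)\to\zeta_\x(u)$. A weak limit of $\xi^\delta$ proves the first formula. By \eqref{eq:bloch}, the part of the double integral over liquid $u,u'$ converges as claimed.

Since $\sG$ is positive definite, it remains to show that $\int\sG(\zeta^\delta(u),\zeta^\delta(u'))\,du'\to0$ on one section, for each non-liquid $u>0$. By \eqref{eq:Im}, $\Im g^\delta$ is a difference of two positive harmonic functions, which agree at $\zeta^\delta(u)$. Suppose their common value stays away from $0$ along a subsequence. Then $\zeta^\delta(u)$ has a limit point in $\HH$, or else $\fg=0$ and $\zeta^\delta(u)\to\rho$ nontangentially. The first case makes $u$ liquid, and the second gives $u=0$ by \eqref{eq:decay}. So the common value tends to $0$. By Harnack's inequality, the oscillation of $g^\delta$ on any fixed hyperbolic ball about $\zeta^\delta(u)$ tends to $0$. So the integrand tends to $0$ for each $u'\ne u$, and \eqref{eq:bloch} dominates it.
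\end{proof}

\section{Asymptotics}\label{sec:asymp}

This section proves the following two theorems.

\begin{theorem}[Local law]\label{thm:local}
Fix $m\ge1$ and $s>0$. Let $\lambda=\pi^x$ and $v=v_0+\i\eta$, with $v_0$ bounded and $0<\eta\le1$.
\begin{enumerate}
\item[(a)] There is $K$ such that $\|S(v)-\E S(v)\|_m\le C\Theta_x^s\e\eta^{-K}$ on every section.
\item[(b)] If $\Theta_x$ is bounded and $(\e x,\e B(x)-\log v_0)$ stays in a compact subset of $\sL$, then $\|S(v)-\E S(v)\|_m\le C\e\eta^{-1-s}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cum}
Let $x_1\le\dots\le x_n$ have bounded $\Theta$, with $\e x_m\to\x_m\in I$. Let $\mathrm{cum}_n$ be the joint cumulant of the $\wp_{k_m}(\pi^{x_m})$. Then $\mathrm{cum}_1$ tends to the first integral of Lemma \ref{lem:ident}, and $\e^{-2}\mathrm{cum}_2$ tends to $\alpha k_1k_2$ times the second. For $n\ge3$, $\e^{-n}\mathrm{cum}_n\to0$.
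\end{theorem}

\subsection{Estimates for One Transition}
Put $\nu=\e/\eta$, and assume that $\nu$ is small and $|v|\ge1/\Lambda$. Fix $d_0\in[\fg\vee\e,1]$ and a height $R_0=\Lambda^C$ with $C$ large. Let
\[ A_a(d,v)=\sum_{i,l}c_i(1+d)\pp(i,l)|D_l(v)|. \]
By Lemma \ref{lem:c}, $|W_a(z,v)|\le\Lambda^C(1+A_a(d,v))$ for $z$ at scale $d$. Conversely, all the $D_l$ have arguments in $[-\Im S,0]$, so
\begin{equation}\label{eq:cone}
A_a(d,v)\le|W_a(1+d,v)|\big/\cos\big(\tfrac12\Im S(v)\big).
\end{equation}
Let $V(k,l)$ be the total variation of the sequence $D_m(v)$ between $m=k$ and $m=l$. Then
\begin{equation}\label{eq:V}
V(k,l)\le C|D_l|\,|\chi_k-\chi_l|/\eta.
\end{equation}
Indeed, replace $\chi_l$ by a continuous variable $u$ in the formula for $D_l$. Then $|D(u)|$ increases for $u<v_0$ and decreases afterwards, and $\arg D$ is monotone with variation at most $\pi$. Also $|D'|\le|D|/\eta$ and $|D(u)|\le|D_l|(1+|u-\chi_l|/\eta)$. These facts give \eqref{eq:V}, on treating intervals shorter and longer than $\eta$ separately. Starting from $D(0)=1-t$, they also give $\max|D_l|+\max V\le C\nu$ when $\ell(\lambda)\le L/\e+1$ and $\eta\le1$.

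Let $\cA(\eta,M)$ be the event that $\ell(\lambda)\le L/\e+1$ and
\[ |Y(v')|,\ A_a(d,v'),\ A_b(d,v')\le M\qquad\text{for all }d\in[d_0,1],\ v'\in v_0+\i[\eta,R_0]. \]
For $M=CR_0/\eta$ these inequalities follow from the bound on $\ell(\lambda)$. We write $\lesssim$ for inequality up to a factor $C'(\Lambda M\log(2/\eta))^C$, where only $C'$ may depend on the order of a moment. For a function $X$ of the configuration put $\nabla X=X(\omega')-X(\omega)$, and let $\sT_{\min}=\sT_a\wedge\sT_b$.

\begin{lemma}\label{lem:trans}
Let $z_1,z_2$ be at scale $d$ and $z_3$ at scale $d'$, with $d,d'\ge d_0$. Let $H\ge0$ vanish outside $\cA(\eta,M)$. Then
\begin{align}
\int(H(\omega)+H(\omega'))\,d|\sQ^*|&\lesssim\sT_{\min}(d)\,\E H,\label{eq:t1}\\
\int(H(\omega)\wedge H(\omega'))\,|\nabla W_a(z_3,v)|\,d|\sQ^*|&\lesssim\nu\big(\sT_a(d')+\sT_{\min}(d)\big)\E H.\label{eq:t2}
\end{align}
On transitions inside $\cA(\eta,M)$, $|\nabla W_a(z_3,v)|\lesssim\nu/d'$ and $|\nabla S|\lesssim\nu^2$. The same holds for $W_b$, and with $v$ replaced by any point of $v_0+\i[\eta,R_0]$.
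\end{lemma}
\begin{proof}
By Lemma \ref{lem:c} we may replace $z_1,z_2$ by $1+d$. Write $c_i=c_i(1+d)$. Call $\mathsf m_a=t^{1-i_*}c_{i_*}$ the weight of a forward sweep, and $\mathsf m_a=c_{i_*}/a_{i_*}$ that of a backward sweep. Given $\omega$, the measure $|\sQ^*|$ chooses $k$ with weight $\rr_k|\frac v{\chi-v}|$ and runs two independent forward sweeps weighted by $\mathsf m_a\mathsf m_b$. By the reversal property, up to a constant, the same is true given $\omega'$, with $\rr'_k$, $\chi'$ and backward sweeps. We treat both directions together.

By \eqref{eq:pf}, the positive measure $\sum_k\rr_k\E[\mathsf m_b]\delta_\chi$ has Poisson integral $\lesssim1$ on $v_0+\i[\eta,R_0]$. Now $|\chi-v|^{-1}$ is at most a constant times the sum of the Poisson kernels at the heights $2^j\eta\le R_0$. Therefore
\begin{equation}\label{eq:ward}
\sum_k\rr_k\Big|\frac v{\chi-v}\Big|\,\E[\mathsf m_b]\lesssim1,
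\end{equation}
and likewise backward.

Let $l_*$ be the site that the exit label occupied before the sweep, and $n_0=\lceil(L+1)/\e\rceil$. We claim that for all $F\ge0$,
\begin{equation}\label{eq:sweep}
\E[\mathsf m_aF(l_*)]\le C\max F+C\sum_{l\le n_0}\pi_lc_{\sigma_l}F(l),\qquad\text{where }\sum_l\pi_l\le1,\quad\pi_l|\chi_l-\chi|\le C\e.
\end{equation}
Forward, take $\pi_l\le(1-t)\chi/(\chi_l-t\chi)$ from \eqref{eq:exit}. There $\pi_lt^{1-l}\le C\e$ for $l>n_0$, and $t^{1-l}\pp(i,l)\le C\e$ for $l\le n_0$ with $\sigma_l\ne i$. So $t^{1-\sigma_l}\P(l_*=l)\le C\e+C\pi_l\1[l\le n_0]$, and we use $\e\sum c_i\le C$. Backward, take $\pi_l=\P(l_*=l)$, which is at most the probability \eqref{eq:R} of an exchange at $l$, and use $c_i/a_i\le C(1+c_i)$.

Taking $F=1$ gives $\E\mathsf m_a\le C\sT_a(d)$. With \eqref{eq:ward} and symmetry this proves \eqref{eq:t1}. Next take $F(l)=V(k,l)$, computed for $\lambda$. We have $\pp(\sigma_l,l)\ge c$ for $l\le n_0$, and $D_l(\lambda)=D_l(\lambda')$ for $l<k$. So \eqref{eq:V} gives, in both directions,
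\begin{equation}\label{eq:EV}
\E[\mathsf m_aV(k,l_*)]\le C\nu(1+A_a(d,v))\lesssim\nu.
\end{equation}

We split $\nabla W_a$ into the effects of changing the partition and changing the labelling. Adding the box multiplies each $D_l$ by $1+O(\nu)$, which changes $W_a$ by $\lesssim\nu$. It changes $S$ by $\log\frac{(q\chi-v)(\chi/t-v)}{(\chi-v)(q\chi/t-v)}=O(\nu^2)$. By \eqref{eq:p} and summation by parts, changing $\sigma$ to $\sigma'$ at fixed $\lambda$ changes $W_a(z_3,v)$ by
\[ \frac1{1-t}\sum_{i,l<N}(R'-R)(i,l)\,t^{-i}\big(tc_i(z_3)-c_{i+1}(z_3)\big)(D_l-D_{l+1}). \]
Only the last sites $l$ of blocks of $\lambda$ contribute. Let $l_*\ge k$ and $l'_*\le k$ be the sites of $i_*$ in $\sigma$ and $\sigma'$. The two sweeps have the same outcome. So the sets of labels at sites up to $l$ in $\sigma$ and $\sigma'$ differ by at most one exchange, and they agree unless $l'_*\le l<l_*$. Thus $|R'-R|\le C\e t^i$, and
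\[ |\nabla W_a(z_3,v)|\lesssim\sT_a(d')\big(V(k,l_*)+V(k,l'_*)\big)+\nu. \]
This is $\lesssim\nu/d'$. For \eqref{eq:t2}, integrate the first term given $\omega$ and the second given $\omega'$, using \eqref{eq:ward} and \eqref{eq:EV}. Use \eqref{eq:t1} for the last.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
By compactness we may assume in (b) that Lemma \ref{lem:contour}(b) applies. Take $\gamma$ and $\Lambda$ from that lemma. Case (a) will use only \eqref{eq:dens}.

\begin{proposition}\label{prop:core}
For $s,\delta\in(0,\frac14]$ there is $\delta_0\in(0,\delta]$ with the following property. Assume that $\nu\le\e^\delta$, and in case \textup{(a)} that $\eta\ge\e^{\delta_0}$. Assume also that $\Theta\le\nu^{-c_0/16}$ or $\fg\ge\nu\e^{-\delta}$. Then
\[ \|S(v)-\E S(v)\|_m\le C_m(\Lambda\log(2/\eta))^C\Theta^s\nu. \]
\end{proposition}

This implies Theorem \ref{thm:local}. In (b) it covers $\eta\ge\e^{1-\delta}$. For smaller $\eta$ the trivial bound $\|S\|_m\le C\log(2/\eta)$ suffices, if $\delta$ is small in terms of $s$.

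In (a) take $\delta=sc_0/64$. The trivial bound covers $\eta<\e^{\delta_0}$ if $K$ is large, and the proposition covers $\Theta\le\e^{-c_0/32}$. For larger $\Theta$, delete the $O(\e^{-2\delta})$ variables exceeding $1-\e^{1-2\delta}$. By the branching rule, each deletion replaces $\lambda$ by an interlacing partition. This changes \eqref{eq:h} by $O(1)$, and so changes $S$ by $O(\e\eta^{-2})$ in $L^m$. Apply the proposition to the remaining variables, with $\fg=\e^{1-2\delta}$ and with $\delta$ in place of $s$. The total is at most $C\e^{1-2\delta}\eta^{-K}\le C\Theta^s\e\eta^{-K}$.

\begin{proof}[Proof of Proposition \ref{prop:core}]
Put $\delta_1=c_0\delta/32$, $\delta_2=\delta_1/100$ and $c_1=sc_0/2$. Below $\Lambda$ and $M$ are at most $\e^{-C\delta_0}$. We choose $\delta_0$ so small that all factors hidden in $\lesssim$ are at most $\e^{-\delta_2/10}$. Scales are understood with $\Lambda^C$ in place of $\Lambda$.

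\emph{Step 1: moving away from the poles near $z=1$.} Let
\[ d_0=\fg\vee\nu\e^{-\delta_1},\qquad d(z)=1\wedge(|z-1|+d_0). \]
If $d_0=\fg$, put $\psi(z)=z$. Otherwise $\Theta\le\nu^{-c_0/16}$ and $d_0\le\nu^{1-c_0/32}$. In that case put $d_1=d_0\e^{-\delta_1}\le\nu^{1/2}$ and
\[ \psi(z)=z\Big(1+\frac{d_0d_1}{z-1+d_1}\Big)=(1+d_0)z-\frac{d_0z(z-1)}{z-1+d_1}. \]
On and outside $\gamma$ we have $\operatorname{dist}(z,[0,1])\ge c|z-1|/\Lambda$, and the last term is $O(\Lambda\e^{\delta_1}|z-1|)$. So in both cases
\[ \tilde W_a(z)=W_a(\psi(z),v),\qquad\tilde W_b(z)=W_b(\psi(1/z),v) \]
are holomorphic outside and inside $\gamma$ respectively, with $\tilde W_a(\infty)=\tilde W_b(0)=1$. Let $U$ be the union of the discs of radius $\Lambda^{-C}d(z)$ about the points $z\in\gamma$. On $U$, both $\psi(z)$ and $\psi(1/z)$ are at scale $d(z)$.

Put $\tilde G(z)=G_a(\psi(z))G_b(\psi(1/z))$. By Lemma \ref{lem:c}, $|\tilde G|\le\Lambda^C\min(1,\Theta d(z)^{c_0})$. Suppose $\psi$ is not the identity. Then $\tilde G=O(\Lambda^C\nu^{c_0/4})$ where $|z-1|\le d_1$, and $\tilde G=G+O(\Lambda^C\e^{\delta_1})$ on the rest of $\gamma$. So in both cases $|\tilde G-v'|\ge1/4\Lambda$ on $U$, for all $v'\in v+\i[0,\infty)$.

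We use Theorem \ref{thm:loop} with $z_1=\psi(z)$ and $z_2=\psi(1/z)$, so that $\cE(z)=\tilde W_a\tilde W_bY-(\tilde G-v)$. Let $\sT(d)=d^{-1}\wedge\Theta^sd^{c_1-1}$. By \eqref{eq:T}, $\sT_{\min}\le C\sT$. For $d=d(z)$, either $z_1z_2=1$ or
\[ |z_1z_2-1|\,\sT_{\min}(d)\lesssim d_0(d_1/d)^{c_0/8}\,\Theta^{1/2}d^{c_0/4-1}\le\nu d^{c_0/8-1}\le\nu\sT(d). \]

Let $\cA\subset\cA(\eta,M)\cap\{\ell(\lambda)\le L/\e\}$ be an event that holds w.o.p. Let $X$ vanish off $\cA$, with $|X|\le\e^{-C}$, and with $|\nabla X|\le\Delta$ on transitions inside $\cA$, where $\Delta\ge\e^2$. Put
\[ \Phi=\bar X|X|^{2m-2},\qquad H=(|X|+\Delta)^{2m-2}\1_\cA,\qquad\mu=\|X\|_{2m}+\Delta. \]
Transitions with exactly one end in $\cA$ have mass $O(\e^n)$ for all $n$, by \eqref{eq:t1} with $M=CR_0/\eta$. So the loop equation and \eqref{eq:t1} give, for $z\in U$,
\begin{equation}\label{eq:stein}
|\E[\cE(z)\Phi]|\lesssim\nu\sT(d(z))\mu^{2m-1}+\int(H(\omega)\wedge H(\omega'))\,|\nabla X|\,d|\sQ^*|.
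\end{equation}
From here on, random variables are set to zero off the current event $\cA$.

\emph{Step 2: a weak bound.} Suppose $\cA(\eta',M)$ holds w.o.p., for some $\eta'\ge\eta$. Apply \eqref{eq:stein} at any $v'\in v_0+\i[\eta',R_0]$, with $X=\cE(z)$ and $d=d(z)$. We have $|\nabla X|\lesssim|\nabla\tilde W_a|+|\nabla\tilde W_b|+\nu^2$. By Lemma \ref{lem:trans}, $\Delta\lesssim\nu/d$ and $\|X\|_{2m}^{2m}\lesssim(\nu/d)(\mu^{2m-1}+\mu^{2m-2})$. Hence $\|X\|_{2m}\lesssim\sqrt{\nu/d}$. The function $\cE$ is $\e^{-C}$-Lipschitz in $(z,v')$. So Markov's inequality on a fine net shows that, w.o.p.,
\begin{equation}\label{eq:weak}
|\cE(z)|\le\e^{-\delta_2}\sqrt{\nu/d(z)}\le\e^{\delta_1/3}\qquad\text{for all }z\in U\text{ and all such }v'.
\end{equation}

\emph{Step 3: factorization.} For $F$ holomorphic on $U$, write $F=F_-+F_0+F_+$, where
\[ F_0=\oint_\gamma F\frac{dz}{2\pi\i z},\qquad F_-(z)=\oint_\gamma\frac{F(z')-F(z)}{z-z'}\frac{dz'}{2\pi\i}. \]
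Then $F_-$ extends outside $\gamma$ and vanishes at $\infty$, while $F_+$ extends inside and vanishes at $0$. Suppose $|F|\le d(z)^{-\beta}$. By Cauchy's estimate the difference quotient is at most $\Lambda^C(d(z)^{-\beta}+d(z')^{-\beta})/(d(z)+d(z'))$. Summing over dyadic values of $d(z')$ gives, on $\gamma$,
\begin{equation}\label{eq:proj}
|F_\pm|\le C_\beta\Lambda^C\times\begin{cases}1,&\beta<0,\\ d^{-\beta}\log(2/d),&0\le\beta<1,\\ d^{-1}\log(1/\e),&\beta=1.\end{cases}
\end{equation}

Put $\Xi=\log(1-\tilde G/v')$, continued from $v'=\i\infty$. Put $\cE'=\cE/(\tilde G-v')$ and $F=\log(1+\cE')$. Then $\tilde W_ae^S\tilde W_b=e^{\Xi+F}$. At height $R_0$ we have $|D_l-(1-t)|\le C\e/R_0$, so $\tilde W_a$, $\tilde W_b$ and $e^S$ are close to $1$. As $v'$ descends, \eqref{eq:weak} prevents $\tilde W_a\tilde W_b$ from vanishing on $\gamma$. By the argument principle $\tilde W_a$ has no zero outside $\gamma$, and $\tilde W_b$ has none inside. Hence
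\begin{equation}\label{eq:WH}
\log\tilde W_a=\Xi_-+F_-,\qquad S=\Xi_0+F_0,\qquad\log\tilde W_b=\Xi_++F_+,
\end{equation}
where $|F|$, $|F_0|$ and $|F_\pm|$ are at most $\e^{-2\delta_2}\sqrt{\nu/d}$ on $\gamma$.

\emph{Step 4: $\cA(\eta,M_0)$ holds w.o.p., with $M_0\le\Lambda^C$.} In case (a) this follows from Lemma \ref{lem:length}. In case (b), $\Lambda$ and $\Theta$ are bounded and $|\Xi|\le C|\tilde G|\le Cd^{c_0}$. So $\Xi_0$ and $\Xi_\pm$ are bounded, by \eqref{eq:proj}.

Moreover $\Xi_0$ is holomorphic and bounded in $v'$ on a fixed neighbourhood of $v_0+\i[0,\infty)$. Expand it at infinity and apply Lemma \ref{lem:ident} and Vitali's theorem. This shows that $\Xi_0\to\int\frac{\xi_\x(u)du}{u-v'}$ uniformly on $v_0+\i(0,R_0]$. Since $\xi_\x\le1$ everywhere and $\xi_\x\le1-c$ near $v_0$, we get $\Im\Xi_0\le\pi-c'$. So \eqref{eq:WH}, the maximum principle and \eqref{eq:cone} give a constant $M_0$ with the following property: if $\cA(\eta',M)$ holds w.o.p.\ for some $M\le\e^{-4\delta_0}$, then so does $\cA(\eta',M_0)$.

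On the other hand, $S$ and $\log D_l$ have $v'$-derivatives at most $\pi/\Im v'$. So $\cA(\eta',M_0)\subset\cA(\e^{\delta_0}\eta',\e^{-4\delta_0})$. Starting from $\eta'=1$, we reach $\eta$ after at most $\lceil1/\delta_0\rceil$ repetitions. From now on $v'=v$, and $\cA$ includes \eqref{eq:weak}.

\emph{Step 5: the two factors.} Fix $z\in\gamma$, let $d=d(z)$ and take $X=F_-(z)$. Since $|\tilde W_a\tilde W_bY|\ge1/8\Lambda$, we have $|\tilde W_a|\gtrsim1$. So $|\nabla X|\lesssim|\nabla\tilde W_a(z)|\lesssim\nu/d$. By \eqref{eq:stein} and \eqref{eq:t2}, for $z'\in U$ and $d'=d(z')$,
\[ |\E[\cE'(z')\Phi]|\lesssim\frac\nu{d'}\mu^{2m-1}+\nu\big(\sT_a(d)+\Theta^sd'^{\,c_1-1}\big)\mu^{2m-2}. \]
The estimate behind \eqref{eq:proj} applies term by term to this holomorphic function of $z'$. Also $F-\cE'=O(|\cE'|^2)$, so $F_-=\cE'_-+O(\e^{-3\delta_2}\nu/d)$. Together these give
\[ \|F_-(z)\|_{2m}\lesssim\big[\nu(\sT_a(d)+\Theta^sd^{c_1-1})\log(2/d)\big]^{1/2}+\e^{-3\delta_2}\nu/d. \]
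The same bound holds for $F_+$, with $\sT_b$. One of $\sT_a(d),\sT_b(d)$ is at most $C\Theta^sd^{c_1-1}$, and the other is at most $2/d$. Using the bound after \eqref{eq:WH} for the cross terms, we get
\[ \|F_-F_+\|_m+\|F^3\|_m\lesssim\nu\Theta^sd^{c_1/2-1}\log(2/d)+\e^{-6\delta_2}(\nu/d)^{3/2}. \]
Since $\nu/d_0\le\e^{\delta_1}$, the integral of the right side over $\gamma$ is $\lesssim\nu\Theta^s$.

\emph{Step 6: conclusion.} Take the constant term in $\cE'=F+\frac12F^2+O(|F|^3)$. As $(F_\pm^2)_0=0$,
\[ \cE'_0=F_0+\tfrac12F_0^2+(F_-F_+)_0+O\Big(\oint_\gamma|F|^3\Big|\frac{dz}z\Big|\Big). \]
Since $|F_0|\le1$, Step 5 gives $\|F_0-\cE_0'\|_{2m}\le\frac12\|F_0\|_{2m}+\mathsf e$, with $\mathsf e\lesssim\nu\Theta^s$. Take $X=F_0=S-\Xi_0$, so that $\Delta\lesssim\nu^2$. Integrating \eqref{eq:stein} over $\gamma$ and using \eqref{eq:t1},
\[ |\E[\cE'_0\Phi]|\lesssim\Theta^s(\nu\mu^{2m-1}+\nu^2\mu^{2m-2}). \]
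Hence $\|F_0\|_{2m}\lesssim\Theta^s\nu$. The number $\Xi_0$ is deterministic, and the complement of $\cA$ is negligible by Lemma \ref{lem:length}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cum}}
Near singular points the contours in \eqref{eq:mom} need not exist. We make room for them by replacing $u_e$ with $u_e\exp(\tau\,\#\{m:x_m<e\})$. By Lemma \ref{lem:rat}, the resulting cumulant $\mathrm{cum}_n(\tau)$ is holomorphic for $\Re\tau>-\e/n$. We first estimate it for $|\tau|=\e/2n$ and $\Im\tau=\vartheta\e>0$.

\emph{Contours.} Let $k=\sum k_m$. Let $\varphi$ equal $1$ on $(-\infty,-1]$ and $-1$ on $[0,\infty)$, and be linear in between. For $z_j\in Z_m$, take the curve \eqref{eq:Cj} for $x_m$ and add
\[ 2j\e+10k\e\Big(1-\frac{|\arg z|}\pi\Big)\varphi\Big(\frac{\arg z}{\Im\tau}-m\Big) \]
to $\log|z|$. The poles to be enclosed lie on the rays $\arg z=i\Im\tau$ with $0\le i\le m-1$, where $\varphi=1$. The poles to be excluded lie on the rays with $m\le i\le n$, where $\varphi=-1$. So each pole is on the correct side. Consecutive curves differ in $\log|z|$ by at least $2\e$, so they are nested as required. For $\tau+\theta$ with $\theta>0$, dilate the contours of $Z_m$ by $e^{(m-1/2)\theta}$. Formula \eqref{eq:mom} holds when $\Re\tau$ is large, so it holds for our $\tau$ by analytic continuation.

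\emph{Bounds.} Put $d_j=|\arg z_j|+\fg(x_m)+\e$ for $z_j\in Z_m$. The curves are Lipschitz graphs with constant $C/\vartheta$. So $|z_{j'}-\xi z_j|\ge c\vartheta(d_j+d_{j'})$ for $j<j'$ and $\xi\in\{1,q,q/t,1/t\}$. Also
\[ |G_{<x_m}(z_j)G_{>x_m}(z_j/t)|\le C\vartheta^{-C}d_j^{c_0}. \]
This follows from Lemma \ref{lem:c}, because all points have moved by $O(\e)$. Indeed, the $O(1)$ factors with a pole within $C\e$ of $z_j$ are each at most $C/\vartheta$. By \eqref{eq:dens}, the product of the others changes by a bounded factor.

Let $\mathsf K_{mm'}$ be the product of the factors $\mathsf K$ between $Z_m$ and $Z_{m'}$. As in \cite{A}, the cumulant is obtained from \eqref{eq:mom} by replacing $\prod\mathsf K_{mm'}$ with a sum over connected graphs on $\{1,\dots,n\}$, each edge contributing $\mathsf K_{mm'}-1$. Keep a spanning tree of each graph, and bound all other factors $\mathsf K$ by $C\vartheta^{-2}$. Up to $C\vartheta^{-C}$, the integrand is then bounded by a finite sum over trees on the variables $z_j$. Each vertex contributes $d_j^{c_0}$. An edge inside a group comes from $\Omega$ and contributes $(d_j+d_{j'})^{-1}$. Each of the $n-1$ other edges contributes $\e^2(d_j+d_{j'})^{-2}$.

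For $n\ge2$, root the tree at one edge of the second kind, and bound that edge by $\e^2/d_jd_{j'}$. Bound every other edge using its endpoint $j$ farther from the root, by $1/d_j$ or by $(\e/d_j)^{1+c_0/2}$ according to its kind. The integrand is thus at most
\[ C\vartheta^{-C}\e^{n+(n-2)c_0/2}\prod_j|\arg z_j|^{c_0/2-1}, \]
which is integrable. For $n=1$ the same bound holds without the power of $\e$.

\emph{Limits for fixed $\vartheta$.} The bound settles $n\ge3$. For $n\le2$, dominated convergence allows three replacements without changing the limit. We set $q=t$ in $\Omega$, replace $\mathsf K$ by $1$ inside each group, and replace $\e^{-2}(\mathsf K_{12}-1)$ by $\alpha\sum_{z\in Z_1,z'\in Z_2}zz'(z-z')^{-2}$. Then \eqref{eq:red} reduces each group to one variable. A second use of dominated convergence gives the stated limits.

\emph{Return to $\tau=0$.} Let $f_\e(\tau)$ be the normalized cumulant minus its claimed limit. By the above and complex conjugation, on the circle $|\tau|=\e/2n$ we have $|f_\e|\le C|\sin\arg\tau|^{-C}$, and $f_\e\to0$ at each fixed nonreal angle. As $\log|f_\e|$ is subharmonic, $\log|f_\e(0)|$ is at most its mean over the circle. By Fatou's lemma that mean tends to $-\infty$. \qed

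\section{Convergence to the Gaussian Free Field}\label{sec:gff}

We prove Theorem \ref{thm:crit}. Put $Z_x(f)=\int\bar h(x,\y/\e)f(\y)\,d\y$. By \eqref{eq:h}, $Z_x(f)$ is the centred version of
\[ \frac1{\alpha\e}\int_\sH\phi(u)\,du,\qquad\text{where}\quad\phi(u)=\frac1u\int_{\e B(x)-\log u}^\infty f(\y)\,d\y. \]
By Lemma \ref{lem:length} we may cut $\phi$ off beyond $e^L$, with negligible error. For any compactly supported $C^1$ extension $\tilde\phi$ to the plane, the Cauchy--Pompeiu formula gives
\begin{equation}\label{eq:HS}
\int_\sH\phi=\frac1\pi\int\bar\partial\tilde\phi(v)\,S(v)\,d^2v.
\end{equation}
Use a Taylor extension, for which $|\bar\partial\tilde\phi|\le C\|\phi\|_{C^{K+1}}|\Im v|^K$. For $\e x$ in a compact subset of $I$ and $u_0$ large, Theorem \ref{thm:local}(a) gives
\begin{equation}\label{eq:apriori}
\|Z_x(f)\|_m\le C\Theta_x^s\,\|u^{-1}f(-\log u)\|_{C^{K+1}[0,u_0]}+o(1).
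\end{equation}
The term $o(1)$ comes from the cutoff. It may be dropped if $f$ is supported in a fixed compact set.

\subsection{Proof of (A)}
For $f=e^{-k\y}$ we have $Z_x(f)=e^{-k\e B(x)}(\wp_k-\E\wp_k)/\alpha k^2\e$. So Theorem \ref{thm:cum} and Lemma \ref{lem:ident} prove (A) for exponentials. For $f\in C_c^\infty$, approximate $u^{-1}f(-\log u)$ by polynomials in $C^{K+1}[0,u_0]$. By \eqref{eq:apriori}, the error in $Z_x$ is small in every $L^m$ as $\e\to0$. The error on the free field side is small too, by \eqref{eq:bloch} and because the liquid values of $u$ are bounded.

Theorem \ref{thm:cum} also shows that the moments of $\1_\sH(u)\,du$ converge in probability to those of $\xi_\x(u)\,du$. By \eqref{eq:h}, $\alpha\e h(x,\y/\e)$ converges to $\mathcal H(\x,\y)=\int_{e^{\cB(\x)-\y}}^\infty\xi_\x(u)\,du/u$. This function has the stated derivative.

\subsection{Proof of (B)}
For $f\in C_c^\infty(I\times\R)$ we have $\langle h^\e,f\rangle=\sqrt{\alpha\pi}\int Z_{\lfloor\x/\e\rfloor}(f(\x,\cdot))\,d\x$. Apply \eqref{eq:apriori} with $s=\beta/2$. For $f$ supported in a fixed compact set, this gives $\|\langle h^\e,f\rangle\|_2\le C\|f\|_{C^{K+1}}$. Summing over a Fourier basis gives tightness in $H^{-K-3}_{\rm loc}$.

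By the same bound, the sections with $\Theta_x>M$ contribute $O(M^{-\beta/2})$ in $L^2$. The corresponding part of $\langle\fH\circ\zeta,f\rangle$ is small too, since \eqref{eq:bloch} bounds the variance on each section. A cumulant of the remaining part is an integral, over $\x_1,\dots,\x_n$, of joint cumulants of sections with $\Theta\le M$. These are bounded by \eqref{eq:apriori}. By (A), their difference from the corresponding cumulants of the free field tends to $0$ pointwise. Letting $\e\to0$ and then $M\to\infty$ shows that $\langle h^\e,f\rangle\to\langle\fH\circ\zeta,f\rangle$ in law.

\subsection{Proof of (C)}
Let $f$ range over a bounded set of $C^{K+1}$ functions supported in $[-1,1]$. Put $f_\eta(\y)=\eta^{-1}f((\y-\y_0)/\eta)$, where $(\e x,\y_0)$ lies in a compact subset of $\sL$ and $\eta\le\eta_0$, a small constant.

If $\int f=0$, the function $\phi$ attached to $f_\eta$ is supported in an interval of length $O(\eta)$, and $|\phi^{(j)}|\le C\eta^{-j}$ for $j\le2$. It has an extension supported in a box of side $O(\eta)$ with $|\bar\partial\tilde\phi|\le C|\Im v|/\eta^2$. So \eqref{eq:HS} and Theorem \ref{thm:local}(b) give
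\begin{equation}\label{eq:meso}
\|Z_x(f_\eta)\|_m\le C\eta^{-s}\qquad\text{for all }m\ge1,\ s\in(0,1).
\end{equation}
For general $f$, apply this to $f_\eta-f_{2\eta}$, $f_{2\eta}-f_{4\eta}$ and so on, and use \eqref{eq:apriori} at scale $\eta_0$. This gives \eqref{eq:meso} again.

By Minkowski's inequality in $\x$, the same bound holds for $h^\e$ tested against $\eta^{-2}f((\cdot-z_0)/\eta)$, for $f$ on $\R^2$ and locally uniformly in $z_0\in\sL$. The criterion of Furlan and Mourrat \cite{FM} states that such a bound implies tightness in $\cC^{-s'}_{\rm loc}(\sL)$ for every $s'>s+2/m$. As $s$ and $m$ are arbitrary, and (B) identifies the limit, the convergence in (C) follows.

Finally, $\bar h(x,\cdot)$ is Lipschitz. So \eqref{eq:meso} with $\eta=\e$ and $\int f=1$ gives $\|\bar h(x,\y_0/\e)\|_m\le C\e^{-s}$. Markov's inequality and a union bound over $O(\e^{-2})$ points give the last claim. \qed

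\end{document}
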